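\documentclass{article}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{xspace}

\newcommand{\kmeans}{{$k$-\textsc{means}}\xspace}
\newcommand{\kmed}{{$k$-\textsc{median}}\xspace}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\gain}{\mathrm{gain}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\title{Exact Algorithms and Integrality Thresholds for Stable \kmeans in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friggstad, Khodamoradi, and Salavatipour showed that $(1+\epsilon)$-stable instances of discrete Euclidean \kmeans can be solved in polynomial time when the dimension is fixed, and that for some $\epsilon_0>0$ they are hard when it is not. We ask how much stability is enough in high dimension. For a given set of candidate centres, the known algorithms need stability greater than $3$.

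We give a deterministic polynomial-time algorithm, in every dimension, for instances whose optimum centres and optimum assignment both withstand perturbations by a fixed factor $\alpha>\sqrt{11/3}\approx1.915$. We prove that on such instances the standard linear program places all but a constant amount of its opening mass close to the optimum centres. The main ingredient is a tight inequality on replacing the centre of a Euclidean cluster.

We also study when this linear program is exactly integral. In general metrics it is integral on all $(1+\sqrt2)$-stable instances of \kmed and \kmeans, and for \kmed the constant $1+\sqrt2$ is best possible. For Euclidean \kmeans, integrality fails below the tribonacci constant $1.839\ldots$.
\end{abstract}

\section{Introduction}

Clustering is hard in the worst case, but it is usually applied to data in which the clusters are expected to stand out. Bilu and Linial \cite{BL12} and Awasthi, Blum, and Sheffet \cite{ABS12} made this expectation precise by calling an instance stable if its optimum survives a bounded distortion of the input. The basic question is then how much stability a polynomial-time algorithm needs.

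An instance of discrete clustering consists of data points $\cX$, candidate centres $\cC$, a metric $\delta$, and an integer $k<|\cC|$. We treat $\cX$ and $\cC$ as disjoint, although their members may share a location. The goal is to choose $k$ centres $\cS\subseteq\cC$ minimizing
\[ \cost(\cS)=\sum_{j\in\cX}\min_{f\in\cS}\delta(j,f)^p. \]
The case $p=1$ is \kmed and the case $p=2$ is \kmeans. An instance is Euclidean if its points are given by rational coordinates in $\RR^d$ and $\delta$ is the Euclidean distance.

\begin{definition}[$\alpha$-stability]
An $\alpha$-perturbation of $\delta$ is a symmetric function $\delta'$, not necessarily a metric, with $\delta\le\delta'\le\alpha\delta$. An instance is {\bf $\alpha$-stable} if one set of centres $\cO$ is the unique optimum under every $\alpha$-perturbation. It is {\bf strongly $\alpha$-stable} if, in addition, each data point has the same unique nearest centre in $\cO$ under every $\alpha$-perturbation.
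\end{definition}

The first notion is that of Friggstad, Khodamoradi, and Salavatipour \cite{FKS19}. The second also asks that the clusters stay the same. It is the Bilu--Linial condition for the usual integer program, whose variables record both the centres and the assignment.

In \cite{FKS19}, local search is shown to solve $(1+\epsilon)$-stable instances for every fixed $\epsilon>0$ and every fixed dimension. When the dimension is part of the input, $(1+\epsilon_0)$-stable instances are shown to be hard for some $\epsilon_0>0$, unless $NP=RP$. The stable instances built in that reduction are strongly stable. This paper concerns the range left open in high dimension.

\subsection{Previous work}

When the centres need not be data points, Awasthi, Blum, and Sheffet \cite{ABS12} recover the optimum clusters for $\alpha\ge2+\sqrt3$. Cohen-Addad and Schwiegelshohn \cite{CS17} proved that multi-swap local optima are global optima for $\alpha>3$, and \cite{FKS19} observes that they can be reached in polynomial time. We know of no better published bound for a separate set of candidate centres, even in Euclidean space.

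When the centres are chosen among the data points, the bound $3$ of \cite{ABS12} was lowered to $1+\sqrt2$ by Balcan and Liang \cite{BL16} and to $2$ by Angelidakis, Makarychev, and Makarychev \cite{AMM17}. These results require only the clusters to be stable and not their centres, so they are not directly comparable with ours.

Makarychev, Makarychev, and Vijayaraghavan \cite{MMV14} introduced the method of proving a relaxation integral on stable instances by rounding it. Chekuri and Gupta \cite{CG18} proved such a result for $k$-centre and asked about the linear programs for \kmed and \kmeans.

Approximation algorithms for these problems have advanced quickly. The ratio $3+\ln2+\epsilon$ is known for Euclidean \kmeans \cite{ACC26}, and $1+2/e+\epsilon$ has been announced for metric \kmed \cite{OAI26}. Such guarantees do not by themselves solve stable instances. Their error is proportional to the whole optimum cost, while the incorrect part of a solution may account for an arbitrarily small share of that cost.

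\subsection{Our Results}

Our main result is an exact algorithm that works in every dimension.

\begin{theorem}\label{thm:main}
For every fixed $\alpha>\sqrt{11/3}$, there is a deterministic polynomial-time algorithm that finds the optimum of every strongly $\alpha$-stable instance of Euclidean \kmeans. The dimension and $k$ are part of the input.
\end{theorem}

The algorithm starts from the standard relaxation
\begin{equation}\label{lp}\tag{LP}
\min\ \sum_{j\in\cX}\sum_{f\in\cC}\delta(j,f)^p\,x_{jf}
\quad\text{subject to}\quad
\sum_{f}x_{jf}=1\ \ \forall j,\quad \sum_f y_f=k,\quad 0\le x_{jf}\le y_f\le1.
\end{equation}
The next two theorems describe when solving \eqref{lp} is already enough.

\begin{theorem}\label{thm:integral}
On every $(1+\sqrt2)$-stable instance of \kmed or \kmeans, in any metric, every optimum solution $(x,y)$ of \eqref{lp} has $y$ equal to the indicator vector of $\cO$.
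\end{theorem}

\begin{theorem}\label{thm:gap}
There are strongly $\alpha$-stable instances on which the value of \eqref{lp} is less than $\cost(\cO)$
\begin{enumerate}
\item for \kmed in $\ell_1$, whenever $1<\alpha<1+\sqrt2$;
\item for Euclidean \kmeans, whenever $1<\alpha<1.839\ldots$, the real root of $\alpha^3=\alpha^2+\alpha+1$.
\end{enumerate}
\end{theorem}

Thus the integrality threshold for metric \kmed is exactly $1+\sqrt2$, under either form of stability. This answers the question of Chekuri and Gupta for the present model, with the optimal constant.

These results fall short of locating the computational threshold for Euclidean \kmeans. They place it between $1+\epsilon_0$ and $\sqrt{11/3}$. Theorem \ref{thm:main} also uses strong stability, and it does not cover centres chosen freely in $\RR^d$.

~

\noindent{\bf Techniques:}
Suppose that the fractional solution partly closes an optimum centre $o$. We let $o$ name a list of replacements, and we consider moves that open one centre and close the members of $\cO$ that named it. Moves of this form come from the iterative rounding of Byrka, Guo, Hu, Li, Wan, and Wang \cite{BGH26}. They obtain the ratio $11/3$ for Euclidean \kmeans when the number of centres is $k$ only in expectation.

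Their analysis allows every point to pay $11/3$ times its fractional cost. Here a point may be charged only for the part of its assignment that leaves its optimum centre. This requires an inequality for a whole cluster at once, in which the direction of the replacement matters. We prove it with a fixed-point argument.

A move that closes many centres has to be combined with many new openings, and these are plentiful only if the fractional solution is far from $\cO$. We therefore obtain closeness to $\cO$ up to a constant amount of mass. As in Li and Svensson \cite{LS16}, the constant is then removed by enumeration.

~

\noindent{\bf Outline of the paper:}
Section \ref{sec:prelim} restates stability as an inequality. Theorems \ref{thm:main}, \ref{thm:integral}, and \ref{thm:gap} are proved in Sections \ref{sec:alg}, \ref{sec:integral}, and \ref{sec:gap}, respectively.

\section{Losses and Gains}\label{sec:prelim}

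Write $t_+=\max\{t,0\}$ and $c(j,f)=\delta(j,f)^p$. Given a set $\cO$ of $k$ centres, let $o(j)$ be a nearest member of $\cO$ to $j$, let $c^*_j=c(j,o(j))$, and let $\cX_o=\{j:o(j)=o\}$. For $\Gamma\ge1$ and a nonempty set $\cS\subseteq\cC$, define
\[
\Loss_\Gamma(\cS)=\sum_{j:\,o(j)\notin\cS}\ \min_{f\in\cS}\big(c(j,f)-\Gamma c^*_j\big)_+,
\qquad
\Gain_\Gamma(\cS)=\sum_{j\in\cX}\ \max_{f\in\cS-\cO}\big(\Gamma c^*_j-c(j,f)\big)_+.
\]
An empty maximum is $0$.

\begin{lemma}\label{lem:stable}
Let $\Gamma=\alpha^p$. An instance is $\alpha$-stable with optimum $\cO$ if and only if $\Loss_\Gamma(\cS)>\Gain_\Gamma(\cS)$ for every $\cS\ne\cO$ with $1\le|\cS|\le k$. It is strongly $\alpha$-stable if and only if, in addition,
\begin{equation}\label{eqn:prox}
\delta(j,o')>\alpha\,\delta(j,o(j))\qquad\text{for all }j\in\cX\text{ and }o'\in\cO-\{o(j)\}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose the instance is $\alpha$-stable, and fix $\cS$. If $j$ has positive gain, let $\sigma(j)$ be a centre attaining it. Otherwise let $\sigma(j)=o(j)$ if $o(j)\in\cS$, and let $\sigma(j)$ be a nearest centre in $\cS$ if not. Leave the distances of the pairs $(j,\sigma(j))$ unchanged and multiply all others by $\alpha$. Write $\cost'$ for the perturbed cost.

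Since $k<|\cC|$, the set $\cS$ extends to a set of $k$ centres other than $\cO$. Hence $\sum_jc(j,\sigma(j))>\cost'(\cO)$. In $\cost'(\cO)$, point $j$ pays at least $\Gamma c_j^*$ if $\sigma(j)\notin\cO$, and at least $\min\{\Gamma c_j^*,c(j,\sigma(j))\}$ otherwise. In the three cases defining $\sigma(j)$, the difference between $c(j,\sigma(j))$ and this payment is at most minus the gain of $j$, zero, and the loss of $j$, respectively. Summing gives $\Loss_\Gamma(\cS)>\Gain_\Gamma(\cS)$.

Conversely, take any $\alpha$-perturbation and let $f$ serve $j$ in $\cS$. The perturbed cost of $j$ in $\cS$, minus its perturbed cost in $\cO$, is at least $c(j,f)-\Gamma c_j^*$. It is also nonnegative if $f\in\cO$. If $j$ has positive gain then it has zero loss, and the difference is at least minus its gain. If $j$ has zero gain, the difference is at least $(c(j,f)-\Gamma c_j^*)_+$, which is at least its loss. So $\cost'(\cS)-\cost'(\cO)\ge\Loss_\Gamma(\cS)-\Gain_\Gamma(\cS)>0$.

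The statement about \eqref{eqn:prox} follows by stretching only the pair $(j,o(j))$, which is the worst perturbation for $j$.
\end{proof}

In the next two sections $(x,y)$ is an optimum solution of \eqref{lp}, and $z_o=1-y_o$ for $o\in\cO$. The constraints and the optimality of $(x,y)$ give
\begin{equation}\label{eqn:lpfacts}
\sum_{o\in\cO}z_o=\sum_{f\notin\cO}y_f,\qquad
\sum_{f\ne o(j)}x_{jf}\ge z_{o(j)}\ \ \forall j,\qquad
\sum_j\sum_{f\ne o(j)}x_{jf}\big(c(j,f)-c_j^*\big)\le0.
\end{equation}

\section{Solving High-Dimensional Stable Instances}\label{sec:alg}

Throughout this section the instance is a strongly $\alpha$-stable instance of Euclidean \kmeans. We assume $k\ge2$, since the case $k=1$ is trivial. Put $\gamma=11/3$ and write $\alpha^2=(1+\eta)\gamma$. Decreasing $\alpha$ preserves stability, so we may assume $0<\eta\le1$. Fix
\[ L=\lceil4/\eta\rceil,\qquad K=\lceil52000\,L^2/\eta\rceil. \]

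Algorithm \ref{alg:main} solves \eqref{lp}, filters the solution in the manner of \cite{CGTS02}, and tries one step of Lloyd's method from every nearby set of centres. All comparisons can be made between squared distances. The algorithm examines $|\cC|^{O(K)}$ sets, so it runs in polynomial time.

\begin{algorithm}[h]
\caption{Filter, Enumerate, and Recentre}\label{alg:main}
\begin{algorithmic}
\State compute an optimum solution $(x,y)$ of \eqref{lp} and set $U\leftarrow\emptyset$
\State for $f\in\cC$, let $\rho_f$ be the least radius of a closed ball around $f$ with $y$-mass at least $2/3$
\For{$f\in\cC$ in nondecreasing order of $\rho_f$}
\State add $f$ to $U$ unless some $u\in U$ has $\|f-u\|\le4\rho_f$
\EndFor
\For{each set $\cS$ of $k$ centres with $|U-\cS|\le18K$ and $|\cS-U|\le3K$}
\State partition $\cX$ by nearest centre in $\cS$
\State choose the best centre in $\cC$ for each part, and record the resulting set
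\EndFor
\State \Return the cheapest recorded set
\end{algorithmic}
\end{algorithm}

\subsection{A Geometric Theorem}

For $r,e\ge0$ define
\[
R(r,e)=\tfrac52(e^2-r^2)+(\gamma r^2-e^2)_+=\tfrac76r^2+\tfrac32e^2+(e^2-\gamma r^2)_+.
\]
The second form shows that $R$ is nonnegative and nondecreasing in $e$. Suppose each point of a cluster proposes a new centre. The following theorem says that one of the proposals is acceptable to the cluster as a whole. It is the only place where Euclidean geometry is needed.

\begin{theorem}\label{thm:geometry}
Let $o,v_1,\ldots,v_n,f_1,\ldots,f_n\in\RR^d$ with $n\ge1$, and let $r_j=\|v_j-o\|$. Then
\[
\min_{1\le i\le n}\ \sum_{j=1}^n\big(\|v_j-f_i\|^2-\gamma r_j^2\big)_+\ \le\ \sum_{j=1}^nR\big(r_j,\|v_j-f_j\|\big).
\]
\end{theorem}

Equality holds on the line for $o=0$, $v_{1,2}=\pm1$, and $f_{1,2}=\pm2$. We begin with a scalar estimate.

\begin{claim}\label{claim:scalar}
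Let $\ell>0$ and $r,s\ge0$. Set
\[ P=\big((\ell+s)^2-\gamma r^2\big)_+,\qquad Q=\big((\ell-s)^2-\gamma r^2\big)_+,\qquad \theta=\frac{P-Q}{4\ell s}, \]
with $\theta=0$ if $s=0$. Then $0\le\theta\le1$ and
\begin{equation}\label{eqn:scalar}
\frac{P+Q}2+\frac92\,\theta\,(r^2-s^2)\le R\big(r,(\ell-s)_+\big).
\end{equation}
\end{claim}
\begin{proof}
The map $t\mapsto t_+$ is nondecreasing and $1$-Lipschitz, so $0\le\theta\le1$. Let $e=(\ell-s)_+$. If $s=0$, the left side of \eqref{eqn:scalar} is $(e^2-\gamma r^2)_+$, and if $P=0$ it is $0$. In both cases we are done, so assume $s,P>0$.

\medskip\noindent{\bf Case 1}: $Q>0$.\\
Here $\theta=1$, and the left side is $\ell^2-\frac72s^2+\frac56r^2$. If $s\ge\ell$, this is at most $\frac56r^2$. If $s<\ell$, it equals
\[ e^2+2es-\tfrac52s^2+\tfrac56r^2\le\tfrac75e^2+\tfrac56r^2. \]
Both bounds are at most $R(r,e)$.

\medskip\noindent{\bf Case 2}: $Q=0$.\\
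Here $P=4\theta\ell s$, so $\gamma r^2=(\ell-s)^2+4(1-\theta)\ell s$. It suffices to show
\[ 2\theta\ell s+\tfrac92\theta(r^2-s^2)\le\tfrac76r^2+\tfrac32e^2. \]
Multiply by $22$ and substitute for $r^2$. The inequality becomes
\begin{equation}\label{eqn:quadratic}
(27\theta-7)(\ell-s)^2+b\,\ell s-99\theta s^2-33e^2\le0,\qquad\text{where }b=-108\theta^2+180\theta-28.
\end{equation}
Note that $99\theta-b=108\theta^2-81\theta+28$ is positive for every $\theta$.

If $s>\ell$, then $e=0$ and the left side of \eqref{eqn:quadratic} is at most $27\theta(s-\ell)^2-99\theta s(s-\ell)\le0$.

If $s\le\ell$, put $\ell=e+s$. Then \eqref{eqn:quadratic} reads
\[ (40-27\theta)\,e^2-b\,es+(108\theta^2-81\theta+28)\,s^2\ge0. \]
This quadratic form is positive semidefinite, because its diagonal coefficients are positive and
\[ (40-27\theta)(108\theta^2-81\theta+28)-\frac{b^2}4=(3\theta-2)^2\big(231+324\,\theta(1-\theta)\big)\ge0.\qedhere \]
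\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
Let $Z$ be the convex hull of $v_1,\ldots,v_n$. Both sides of the inequality are continuous in the $f_i$. After moving the $f_i$ slightly in a new coordinate direction, we may therefore assume that none of them lies in $Z$.

For $a\in Z$, let $\ell=\min_i\|f_i-a\|>0$ and $s_j=\|v_j-a\|$. Let $P_j,Q_j,\theta_j$ be the quantities of Claim \ref{claim:scalar} for $\ell,r_j,s_j$. Consider the map
\[ a\longmapsto a+\frac1n\sum_j\theta_j\,(v_j-a). \]
It sends $Z$ into $Z$ because $0\le\theta_j\le1$. It is continuous, since $\theta_j$ is continuous wherever $a\ne v_j$ and $\theta_j(v_j-a)\to0$ as $a\to v_j$. By Brouwer's theorem it has a fixed point. From now on $a$ is such a point, so
\begin{equation}\label{eqn:balance}
\sum_j\theta_j\,(v_j-a)=0.
\end{equation}

Let $f$ be a point among $f_1,\ldots,f_n$ that is nearest to $a$. We have $\|v_j-f\|^2=\ell^2+s_j^2-2t_j$, where $t_j=\langle v_j-a,f-a\rangle\in[-\ell s_j,\ell s_j]$. The function $t\mapsto(\ell^2+s_j^2-2t-\gamma r_j^2)_+$ is convex and takes the values $P_j$ and $Q_j$ at the ends of this interval. It lies below its chord, so
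\[ \big(\|v_j-f\|^2-\gamma r_j^2\big)_+\le\frac{P_j+Q_j}2-2\theta_jt_j. \]
By \eqref{eqn:balance}, $\sum_j\theta_jt_j=0$. Expanding $r_j^2=\|(v_j-a)+(a-o)\|^2$ and using \eqref{eqn:balance} again gives
\[ \sum_j\theta_j(r_j^2-s_j^2)=\|a-o\|^2\sum_j\theta_j\ge0. \]
Hence, by Claim \ref{claim:scalar},
\[ \sum_j\big(\|v_j-f\|^2-\gamma r_j^2\big)_+\le\sum_j\Big(\frac{P_j+Q_j}2+\frac92\theta_j(r_j^2-s_j^2)\Big)\le\sum_jR\big(r_j,(\ell-s_j)_+\big). \]
Finally, $\|v_j-f_j\|\ge\|f_j-a\|-s_j\ge\ell-s_j$, and $R$ is nondecreasing in its second argument.
\end{proof}

\subsection{From the Fractional Solution to Local Moves}

For $o\in\cO$ and $f\ne o$, let
\[ H_o(f)=\sum_{j\in\cX_o}\big(c(j,f)-\gamma c_j^*\big)_+. \]
This bounds the loss incurred by sending the cluster of $o$ to $f$. For $f\ne o(j)$ let $g(j,f)=(\gamma c_j^*-c(j,f))_+$. By \eqref{eqn:prox}, $g(j,f)=0$ whenever $f\in\cO$. For $f\notin\cO$ let $G(f)=\sum_jg(j,f)$.

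We have $\Loss_\gamma\ge\Loss_{\alpha^2}$ and $\Gain_{\alpha^2}\ge(1+\eta)\Gain_\gamma$. So Lemma \ref{lem:stable} yields
\begin{equation}\label{eqn:slack}
\Loss_\gamma(\cS)>(1+\eta)\,\Gain_\gamma(\cS)\qquad\text{for all }\cS\ne\cO\text{ with }1\le|\cS|\le k.
\end{equation}
Taking $\cS=\cO-\{o\}$ shows that every cluster $\cX_o$ is nonempty. Let $D_o$ be the distance from $o$ to the nearest other member of $\cO$, which is positive by \eqref{eqn:prox}. Put $\Lambda=\min_o|\cX_o|D_o^2>0$.

\begin{lemma}\label{lem:swap}
For all $f\notin\cO$ and $o\in\cO$,
\[ G(f)\le2\Lambda\qquad\text{and}\qquad H_o(f)-G(f)\ge\frac\eta8\,|\cX_o|\,\|f-o\|^2. \]
\end{lemma}
\begin{proof}
Let $\cS=(\cO-\{o\})\cup\{f\}$. A point of $\cX_o$ at distance $r$ from $o$ can go to the nearest other member of $\cO$. Its loss is then at most
\[ \big((r+D_o)^2-\gamma r^2\big)_+\le\frac\gamma{\gamma-1}D_o^2\le2D_o^2. \]
So \eqref{eqn:slack} gives $G(f)\le2|\cX_o|D_o^2$. This holds for every $o$, which proves the first bound.

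For the second, let $A=\sum_{j\in\cX_o}c(j,f)$, $A^*=\sum_{j\in\cX_o}c_j^*$, and $G'=\sum_{j\notin\cX_o}g(j,f)$. Apply Lemma \ref{lem:stable} to $\cS$, sending $\cX_o$ to $f$. This gives $A-\alpha^2A^*>(1+\eta)G'$, and therefore
\[ H_o(f)-G(f)=A-\gamma A^*-G'\ge A-\gamma A^*-\frac{A-\alpha^2A^*}{1+\eta}=\frac\eta{1+\eta}A\ge\frac\eta2A. \]
Also $A\ge A^*$, so $|\cX_o|\,\|f-o\|^2\le2A+2A^*\le4A$.
\end{proof}

Next we give each optimum centre a list of replacements of total weight $z_o$.

\begin{lemma}\label{lem:lists}
There are numbers $0\le q_o(f)\le y_f$, for $o\in\cO$ and $f\ne o$, such that $\sum_fq_o(f)=z_o$ for each $o$ and
\[ \sum_{o\in\cO}\sum_{f\ne o}q_o(f)H_o(f)\le\sum_{j\in\cX}\sum_{f\notin\cO}x_{jf}\,g(j,f). \]
\end{lemma}
\begin{proof}
Fix $o$ and list $\cC-\{o\}$ in nondecreasing order of $H_o$. For $0<\tau\le z_o$, let $f(\tau)$ be the first centre at which the running sum of the $y_f$ reaches $\tau$. For $j\in\cX_o$, let $f_j(\tau)$ be the first centre at which the running sum of the $x_{jf}$ reaches $\tau$. These centres exist by \eqref{eqn:lpfacts}.

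Since $x_{jf}\le y_f$, the centre $f(\tau)$ comes no later than any $f_j(\tau)$. By Theorem \ref{thm:geometry},
\[ H_o(f(\tau))\le\min_{j\in\cX_o}H_o(f_j(\tau))\le\sum_{j\in\cX_o}R\big(\|j-o\|,\|j-f_j(\tau)\|\big). \]
Let $q_o(f)$ be the length of $\{\tau:f(\tau)=f\}$, which is at most $y_f$. The set $\{\tau:f_j(\tau)=f\}$ has length at most $x_{jf}$, and $R\ge0$. Integrating over $\tau$ gives
\[ \sum_{f\ne o}q_o(f)H_o(f)\le\sum_{j\in\cX_o}\sum_{f\ne o}x_{jf}\Big(\tfrac52\big(c(j,f)-c_j^*\big)+g(j,f)\Big). \]
Sum over $o$ and use the last inequality of \eqref{eqn:lpfacts}.
\end{proof}

\noindent{\bf Moves}\\
A {\em move} is a pair $M=(f,J)$ with $f\in\cC$ and $J\subseteq\cO-\{f\}$. It closes $J$ and sends the affected clusters to $f$, opening $f$ if necessary. Its {\em surplus} $s(M)$ is the number of centres it frees: $|J|$ if $f\in\cO$, and $|J|-1$ otherwise. We give the moves weights $\mu(M)\ge0$ as follows.
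\begin{itemize}
\item For distinct $f,o\in\cO$, the move $(f,\{o\})$ has weight $q_o(f)$.
\item For $f\notin\cO$ with $y_f>0$, let $T_f=\max\{y_f,\frac1L\sum_oq_o(f)\}$. Lay half-open arcs of lengths $q_o(f)$, $o\in\cO$, end to end around a circle of circumference $T_f$. This is the wrap-around rule of \cite{McN59}. The weight of $(f,J)$ is the length of the set of points covered by exactly the arcs of $J$.
\item All other moves have weight $0$.
\end{itemize}
No arc overlaps itself, since $q_o(f)\le T_f$. Each point of the circle is covered at most $L$ times, and exactly $L$ times if $T_f>y_f$. Thus the moves $(f,J)$ with $o\in J$ have total weight $q_o(f)$, and every move of positive weight has $-1\le s(M)\le L$.

Call a move an {\em addition} if $s(M)=-1$, {\em neutral} if $s(M)=0$, and {\em freeing} if $s(M)\ge1$. Let $N$ be the total weight of the additions, and let $V=\sum_{M\text{ freeing}}\mu(M)s(M)$. With $T_f=0$ when $y_f=0$, the first equality of \eqref{eqn:lpfacts} gives
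\[ N-V=\sum_{f\notin\cO}(T_f-y_f). \]
A centre with $T_f>y_f$ contributes $(L-1)T_f$ to $V$. Hence $0\le N-V\le V/(L-1)$, that is,
\begin{equation}\label{eqn:count}
(1-1/L)\,N\le V\le N.
\end{equation}

Set $a_{jf}=x_{jf}/T_f\in[0,1]$ if $f\notin\cO$ and $y_f>0$, and set $a_{jf}=0$ otherwise. For $M=(f,J)$ define
\[ \loss(M)=\sum_{o\in J}H_o(f),\qquad \gain(M)=\sum_ja_{jf}\,g(j,f), \]
with $\gain(M)=0$ if $f\in\cO$. In this notation Lemma \ref{lem:lists} says
\begin{equation}\label{eqn:total}
\sum_M\mu(M)\,\loss(M)\le\sum_M\mu(M)\,\gain(M).
\end{equation}
By Lemma \ref{lem:swap}, every move has $\gain(M)\le2\Lambda$. A neutral move of positive weight has the form $M=(f,\{o\})$ with $f\notin\cO$, and it satisfies
\begin{equation}\label{eqn:neutral}
\loss(M)-\gain(M)\ge\frac\eta8\,|\cX_o|\,\|f-o\|^2\ge0.
\end{equation}

\subsection{The Fractional Solution Is Close to the Optimum}

If the additions have large total weight, then the centres freed by a move can be spent on additions that rarely compete for the same points. Stability rules this out.

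\begin{lemma}\label{lem:few}
$N<L^2$.
\end{lemma}
\begin{proof}
Suppose $N\ge L^2$. Then $V>0$ by \eqref{eqn:count}. Let $\bar g$ be the average gain of an addition drawn with probability $\mu(\cdot)/N$.

Fix a freeing move $M=(f_0,J)$ of positive weight and surplus $s$. Draw $s$ additions independently, and let $f_1,\ldots,f_s$ be the centres they open. The set
\[ \cS=(\cO-J)\cup\{f_0,f_1,\ldots,f_s\} \]
has at most $k$ members, differs from $\cO$, and satisfies $\Loss_\gamma(\cS)\le\loss(M)$. The gain of a point $j$ in $\cS$ is at least
\[ \sum_{i=0}^sg(j,f_i)\,a_{jf_i}\prod_{i<l\le s}(1-a_{jf_l}), \]
because the coefficients of the $g(j,f_i)$ are nonnegative and sum to at most $1$. (The term $i=0$ is zero if $f_0\in\cO$.)

The addition $(f,\emptyset)$ has weight at most $T_f$. So for $l\ge1$ we have $\mathbf E[a_{jf_l}]\le\frac1N\sum_fx_{jf}=\frac1N$. By independence, and since $(1-1/N)^s\ge1-L/N\ge1-1/L$,
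\[ \mathbf E[\Gain_\gamma(\cS)]\ge(1-1/L)\big(\gain(M)+s\,\bar g\big). \]
Inequality \eqref{eqn:slack} holds for every outcome, so
\[ \loss(M)>(1+\eta)(1-1/L)\big(\gain(M)+s(M)\,\bar g\big). \]
Sum this over the freeing moves with weights $\mu$. By \eqref{eqn:count}, $V\bar g$ is at least $1-1/L$ times the weighted gain of the additions. Therefore
\[ \sum_{M\text{ freeing}}\mu(M)\loss(M)>(1+\eta)(1-1/L)^2\sum_{M\text{ not neutral}}\mu(M)\gain(M). \]
The factor on the right is at least $(1+\eta)(1-\eta/2)\ge1$. Adding \eqref{eqn:neutral} over the neutral moves now contradicts \eqref{eqn:total}.
\end{proof}

Let $B_o=\{f\in\cC:\|f-o\|\le D_o/40\}$. For a set $B$ of centres, write $y(B)=\sum_{f\in B}y_f$.

\begin{lemma}\label{lem:close}
$\sum_{o\in\cO}\big(1-y(B_o)\big)_+\le K$.
\end{lemma}
\begin{proof}
Since $q_o(f)\le y_f$ and $y_o+\sum_fq_o(f)=1$, we have $1-y(B_o)\le\sum_{f\notin B_o}q_o(f)$. We bound the sum of the right-hand sides according to the type of move in which $o$ is closed.

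A freeing move has $|J|\le2s(M)$, so the freeing moves contribute at most $2V\le2L^2$.

The moves that are not neutral have total weight at most $N+V\le2L^2$, and each has gain at most $2\Lambda$. By \eqref{eqn:total},
\[ \sum_{M\text{ neutral}}\mu(M)\big(\loss(M)-\gain(M)\big)\le4L^2\Lambda. \]
By \eqref{eqn:neutral} all terms are nonnegative, and a neutral move $(f,\{o\})$ with $f\notin B_o$ has $\loss(M)-\gain(M)\ge\eta\Lambda/12800$. Such moves therefore have total weight at most $51200L^2/\eta$. The two contributions add up to at most $K$.
\end{proof}

\subsection{Recovering the Optimum}

It remains to show that the filtering step sees the structure given by Lemma \ref{lem:close}.

\begin{lemma}\label{lem:filter}
One of the sets examined by Algorithm \ref{alg:main} has the form $\{u(o):o\in\cO\}$, where $\|u(o)-o\|\le D_o/10$ for every $o$.
\end{lemma}
\begin{proof}
By the {\em ball of $u$} we mean the closed ball of radius $\rho_u$ around $u$. Distinct $u,u'\in U$ satisfy $\|u-u'\|>4\max\{\rho_u,\rho_{u'}\}$. So their balls are disjoint, and each has mass at least $2/3$. Let $B'_o$ be the closed ball of radius $D_o/8$ around $o$. The sets $B'_o$ are also pairwise disjoint.

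Call $o$ {\bf good} if $y(B_o)\ge2/3$ and {\bf bad} otherwise. By Lemma \ref{lem:close}, at most $3K$ centres are bad. For these we set $u(o)=o$.

If $o$ is good then $\rho_o\le D_o/40$. Either $o$ was added to $U$ or it was blocked by an earlier centre. In both cases some $u(o)\in U$ has $\rho_{u(o)}\le\rho_o$ and $\|u(o)-o\|\le4\rho_o\le D_o/10$. The ball of $u(o)$ lies in $B'_o$. In particular the $k$ centres $u(o)$ are distinct.

We now count the other members of $U$. Suppose the ball of some $u\in U-\{u(o)\}$ meets $B_o$, where $o$ is good. Then
\[ 4\rho_u<\|u-u(o)\|\le\rho_u+D_o/40+D_o/10, \]
so $\rho_u<D_o/24$. As $D_o/40+2\rho_u<D_o/8$, the ball of $u$ lies in $B'_o$ too.

For good $o$, let $n_o\ge1$ be the number of members of $U$ whose balls lie in $B'_o$. Then $y(B'_o)\ge\max\{y(B_o),2n_o/3\}$, which implies
\[ y(B'_o)\ge1-\big(1-y(B_o)\big)_++\frac{n_o-1}3. \]
The total mass is $k$, and there are at least $k-3K$ good centres. Summing and using Lemma \ref{lem:close} gives $\sum_{o\text{ good}}(n_o-1)\le12K$.

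The ball of any remaining member of $U$ avoids every good $B_o$. The mass outside these sets is at most $3K+K$, so there are at most $6K$ such members. Thus $\{u(o):o\in\cO\}$ is obtained from $U$ by deleting at most $18K$ centres and adding at most $3K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the set given by Lemma \ref{lem:filter}. Let $j\in\cX_o$ and $o'\in\cO-\{o\}$, and put $e=\|j-o'\|$. By \eqref{eqn:prox}, $\|j-o\|<e/\alpha$. Hence $D_o,D_{o'}\le\|o-o'\|<2e$, and
\[ \|j-u(o)\|<\Big(\frac1\alpha+\frac15\Big)e<\frac45\,e<\|j-u(o')\|. \]
So this set partitions $\cX$ into exactly the clusters $\cX_o$. Choosing the best centre for each of them gives at most $k$ centres of cost at most $\cost(\cO)$. Every recorded set has at most $k$ centres, and $\cO$ is the only such set with so small a cost. The algorithm therefore returns $\cO$.
\end{proof}

\section{Integrality in General Metrics}\label{sec:integral}

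To prove exact integrality we use only swaps of one centre for another. The rerouting through nearest centres is familiar from the analysis of local search \cite{AGK04,GT08}.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $\alpha=1+\sqrt2$ and $\Gamma=\alpha^p$, where $p\in\{1,2\}$. Suppose $y$ is not the indicator vector of $\cO$, so $\sum_oz_o>0$. Put $g(j,f)=(\Gamma c_j^*-c(j,f))_+$ for $f\notin\cO$, and $g(j,f)=0$ for $f\in\cO$. For $f\ne o(j)$ define
\[ W(j,f)=\Gamma\big(c(j,f)-c_j^*\big)+g(j,f). \]

\medskip\noindent{\bf Bounds on $W$}\\
Write $r=\delta(j,o(j))$ and $e=\delta(j,f)$. If $f\in\cO$, then $e\ge r$ and $W(j,f)\ge(e^p-\Gamma r^p)_+$. If $f\notin\cO$, then
\[ W(j,f)=\max\{(\Gamma-1)e^p,\ \Gamma(e^p-r^p)\}\ge0, \]
and we claim that
\begin{equation}\label{eqn:reroute}
\max\{2e+r,\ e+2r\}^p\le\Gamma r^p+W(j,f).
\end{equation}

For $p=1$, the right side is $\max\{\alpha r+\sqrt2\,e,\ \alpha e\}$. The first entry is at least $e+2r$. The convex combination of the two entries with weights $1/\alpha$ and $1-1/\alpha$ equals $2e+r$.

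For $p=2$, the right side is at least $\Gamma r^2+(\Gamma-1)e^2$. The claim follows from the Cauchy--Schwarz inequality, because $\frac4{\Gamma-1}+\frac1\Gamma=1$ and $\frac1{\Gamma-1}+\frac4\Gamma<1$.

\medskip\noindent{\bf The swaps}\\
For $f\notin\cO$, let $\pi(f)$ be a nearest member of $\cO$, and let $F_o=\pi^{-1}(o)$. List $F_o$ in order of distance from $o$ and take its first $\min\{z_o,y(F_o)\}$ units of $y$-mass. Give the swap that closes $o$ and opens $f\in F_o$ a weight equal to the mass taken from $f$.

By \eqref{eqn:lpfacts}, the unused parts of the $z_o$ and of the $y_f$, $f\notin\cO$, have the same total. Pair them arbitrarily to form further weighted swaps. Each $o\in\cO$ is now closed with total weight $z_o$, and each $f\notin\cO$ is opened with total weight $y_f$. The weighted sum of $\Gain_\Gamma$ over the swaps is therefore
\[ \sum_{f\notin\cO}y_f\sum_jg(j,f)\ \ge\ \sum_j\sum_{f\notin\cO}x_{jf}\,g(j,f). \]

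\medskip\noindent{\bf The losses}\\
Fix $j\in\cX_o$, put $r=\delta(j,o)$, and let $w=\min\{z_o,\sum_{f\in F_o}x_{jf}\}$. In the order on $F_o$, match the first $w$ units of $y$-mass with the first $w$ units of the assignment of $j$. Since $x_{jf}\le y_f$, an opened centre $f'$ is matched with a centre $f$ satisfying $\delta(o,f')\le\delta(o,f)$. Hence $\delta(j,f')\le\delta(j,f)+2r$. By \eqref{eqn:reroute}, the loss of $j$ in this swap is at most $W(j,f)$.

The remaining swaps that close $o$ have weight $z_o-w$. By \eqref{eqn:lpfacts}, we can match them with the assignment of $j$ to centres $f\notin F_o\cup\{o\}$. If $f\in\cO$, send $j$ to $f$. Otherwise send $j$ to $\pi(f)\ne o$, which is at distance at most $\delta(j,f)+\delta(f,o)\le2\delta(j,f)+r$. In both cases the destination is open and the loss is at most $W(j,f)$.

Since $W\ge0$, the weighted sum of $\Loss_\Gamma$ over the swaps is at most
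\[ \sum_j\sum_{f\ne o(j)}x_{jf}W(j,f)\le\sum_j\sum_{f\notin\cO}x_{jf}\,g(j,f), \]
where we used \eqref{eqn:lpfacts}. Some swap therefore has $\Loss_\Gamma\le\Gain_\Gamma$, contrary to Lemma \ref{lem:stable}.
\end{proof}

\section{Stable Instances With a Fractional Optimum}\label{sec:gap}

In the instances below, the linear program frees one centre cheaply by closing a tiny fraction of every cluster. An integral solution pays much more to free a centre. The points lie on two consecutive layers of a hypercube, a geometry also used for hardness of clustering in \cite{CKL22}.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We use the $\ell_p$ norm with exponent $p\in\{1,2\}$, and we set $\Gamma=\alpha^p$. In both parts of the theorem, the assumption on $\alpha>1$ is equivalent to
\[ \alpha^{2p}<\alpha^p+(\alpha+1)^p. \]
For $p=2$ this follows from $\alpha^4-2\alpha^2-2\alpha-1=(\alpha+1)(\alpha^3-\alpha^2-\alpha-1)$.

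\medskip\noindent{\bf Parameters}\\
For $\beta\ge\alpha$, let $E=\beta^p+(\beta+1)^p$ and $E'=1+(\beta+1)^p$. At $\beta=\alpha$ we have
\begin{equation}\label{eqn:params}
\Gamma(\beta^p-1)<E-\Gamma<2(E'-\Gamma).
\end{equation}
The first inequality is our assumption. The second says $2\alpha^p<2+(\alpha+1)^p$, which holds because $\alpha<3$. Fix $\beta>\alpha$ for which \eqref{eqn:params} still holds. Note that $E\ge E'\ge\beta^p>\Gamma$.

Choose an integer $h$ with $h(\beta^p-\Gamma)\ge E-\Gamma$. Then choose $t$ with $2(t-h)(E'-\Gamma)\ge t(E-\Gamma)$. Finally, choose $n$ so large that $\nu=t/(n-t+1)$ is less than $1$ and some number $\Delta$ satisfies
\begin{equation}\label{eqn:delta}
\frac{t(\beta^p-1)}{1-\nu}<\Delta<\frac{t(E-\Gamma)}\Gamma.
\end{equation}

\medskip\noindent{\bf The instance}\\
Write $\mathbf 1_A$ for the indicator vector of $A\subseteq[n]$. The instance contains the following.
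\begin{itemize}
\item A {\em main centre} $(\beta+1)\mathbf 1_A$ for each $t$-subset $A$.
\item A {\em hub centre} $(\beta+1)\mathbf 1_B$ for each $(t-1)$-subset $B$.
\item A data point $j_{A,a}=(\beta+1)\mathbf 1_{A-\{a\}}+\beta\,\mathbf 1_{\{a\}}$ for each $t$-subset $A$ and each $a\in A$.
\item Two more centres $w,w'$ with $\|w-w'\|_p^p=\Delta$, placed sufficiently far from everything above. There are $\lceil\Gamma\rceil+1$ data points at $w$ and one at $w'$.
\end{itemize}
Let $k=\binom nt+1$, and let $\cO$ consist of $w$ and the main centres.

The point $j_{A,a}$ has cost $1$ at the main centre of $A$. It has cost $\beta^p$ at the hub of $A-\{a\}$, which we call its own hub. Comparing coordinates shows that it has cost at least $E$ at any other main centre and at least $E'$ at any other hub. In particular \eqref{eqn:prox} holds.

\medskip\noindent{\bf Stability}\\
Let $\cS\ne\cO$ with $1\le|\cS|\le k$. Only the data point at $w'$ can gain. Thus $\Gain_\Gamma(\cS)$ is $\Gamma\Delta$ if $w'\in\cS$, and $0$ otherwise.

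If $w\notin\cS$, the points at $w$ lose more than $\Gamma\Delta$ in total. So assume $w\in\cS$. Then $\cS$ omits $s\ge1$ main centres, and all of their points have positive loss. This settles the case $w'\notin\cS$.

Now suppose $w'\in\cS$ and that $\cS$ contains $u$ hubs, so $s\ge u+1$.
\begin{itemize}
\item If $u=0$, the loss is at least $t(E-\Gamma)$.
\item If $1\le u\le h$, then at least two main centres are omitted. Each has at least $t-h$ points whose own hub is closed. The loss is at least $2(t-h)(E'-\Gamma)\ge t(E-\Gamma)$.
\item If $u>h$, the loss is at least $ht(\beta^p-\Gamma)\ge t(E-\Gamma)$.
\end{itemize}
By \eqref{eqn:delta}, the loss exceeds $\Gamma\Delta$ in each case. Lemma \ref{lem:stable} shows that the instance is strongly $\alpha$-stable with optimum $\cO$.

\medskip\noindent{\bf A cheaper fractional solution}\\
We have $\binom n{t-1}=\nu\binom nt$. Let $\xi=1/\big(\binom nt-\binom n{t-1}\big)\le1$. Open each main centre to extent $1-\xi$, each hub to extent $\xi$, and both $w$ and $w'$ fully. The total mass is $k$.

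Assign each $j_{A,a}$ to its main centre with weight $1-\xi$ and to its own hub with weight $\xi$. The other data points pay nothing. The cost of this solution, minus $\cost(\cO)$, is
\[ \xi\,t\binom nt(\beta^p-1)-\Delta=\frac{t(\beta^p-1)}{1-\nu}-\Delta<0.\qedhere \]
\end{proof}

\section{Conclusion}

Strongly $\alpha$-stable instances of Euclidean \kmeans can be solved exactly in every dimension once $\alpha>\sqrt{11/3}$. For \kmed in general metrics, the standard linear program becomes integral exactly at stability $1+\sqrt2$.

The computational threshold in Euclidean space remains open. Theorem \ref{thm:geometry} is tight for a cluster of two opposite points, so improving it in this framework calls for moves that give one cluster several replacements. It would also be interesting to prove Theorem \ref{thm:main} without assuming that the assignment is stable, and to decide whether the tribonacci constant is the integrality threshold for Euclidean \kmeans.

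\end{document}
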